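\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{\hfill $\Box$\medskip}
\def\IC{{\bf C}}
\def\IR{{\bf R}}
\def\IH{{\bf H}}
\def\bA{{\bf A}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\Re{{\rm Re}\,}
\def\tr{{\rm tr}\,}

\begin{document}
\begin{center}
{\large{\bf Conditions for the joint higher rank numerical range\\
to be non-empty}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\large{\bf Abstract}}

{\sl
We prove that any three $n$-by-$n$ Hermitian matrices have a non-empty
joint rank-$k$ numerical range when $n\ge 4k-3$, with the possible
exception of the single case $(n,k)=(9,3)$. The bound cannot be lowered.
Apart from that case, this confirms a conjecture of Weaver for operator
systems of dimension four. For $m$ Hermitian matrices we show that
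$n\ge (m+1)k-\lfloor\sqrt m\rfloor$ is sufficient, that the subtracted term
can be raised to about $m/(2k)$ when $m\ge k^2$, and that $n>5(m+1)/2$ is
sufficient when $k=3$. These conditions improve the recent bound
$n\ge(m+1)k-1$ of Zhang for all $m\ge4$. The proofs use second variations,
Sard's theorem and, for the last condition, Morse theory.}

\section{Introduction}

Write $M_n$ for the $n\times n$ complex matrices and $\cH_n$ for the
Hermitian ones. The {\it joint rank-$k$ numerical range} of
$\bA=(A_1,\dots,A_m)\in\cH_n^m$ is
$$\Lambda_k(\bA)=\{\lambda\in\IR^m:\ X^*A_jX=\lambda_jI_k \ (1\le j\le m)
\hbox{ for some } n\times k \hbox{ matrix } X \hbox{ with } X^*X=I_k\};$$
see \cite{LP}. By the Knill--Laflamme criterion \cite{KL}, a quantum channel
with Kraus operators $E_a$ has an error correcting code of dimension $k$
exactly when $\Lambda_k(\bA)\ne\emptyset$, where $I,A_1,\dots,A_m$ span the
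same space as the products $E_a^*E_b$. For $m=2$ the set $\Lambda_k(\bA)$ is
the rank-$k$ numerical range of the matrix $A_1+iA_2$, introduced in
\cite{CKZ}.

Let $N(m,k)$ be the least $n$ for which $\Lambda_k(\bA)\neq\emptyset$ for all
$\bA\in\cH_n^m$. Passing to principal submatrices shows that every larger $n$
has the same property. It is known \cite[Proposition 2.1]{W} that
\begin{equation}\label{lower}
N(m,k)\ge (m+1)(k-1)+1 .
\end{equation}
Indeed, let $P_0,\dots,P_m$ be orthogonal projections of rank less than $k$
with sum $I$. A scalar matrix $X^*P_jX\in M_k$ must be zero, and these
matrices cannot all be zero if $X^*X=I_k$.

Li, Poon and Sze \cite{LPS} proved that $N(2,k)=3k-2$, so equality holds in
(\ref{lower}) for $m=2$. Weaver \cite{W} conjectured that equality always
holds. In his notation the conjecture reads
$T^\downarrow(n,k)=\lceil n/k\rceil$, where $T^\downarrow(n,k)$ is the least
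dimension of an operator system in $M_n$ that has no scalar compression of
rank $k+1$. Allen and Kornell \cite{AK} deduced the case $n\le4k$ from
\cite{LPS}.

Knill, Laflamme and Viola \cite{KLV} used Tverberg's theorem to obtain an
upper bound for $N(m,k)$ of order $m^2k$. It was refined in \cite{AK,LP,W};
for instance, $N(m,k)\le(m+1)^2(k-1)$ for $k\ge2$. Two recent preprints go
much further. Zhang \cite{Z} showed that
\begin{equation}\label{zhang}
N(m,k)\le (m+1)k-1\qquad(k\ge2)
\end{equation}
by minimizing the squared norm of the traceless parts of the compressions
(we rely on the account of \cite{Z} given in \cite{Liu}). Liu \cite{Liu}
combined the same function with quaternionic variations to prove that
$N(m,2)=m+2$. This leaves the following question open.

\medskip\noindent
{\bf Problem} Find $N(m,k)$ for $m\ge3$ and $k\ge3$.

\medskip
In the next section we prove that $N(3,k)=4k-3$ for every $k\ne3$, and that
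$N(3,3)$ is $9$ or $10$. We then improve (\ref{zhang}) for all $m\ge4$. For
each fixed $k\ge3$ the coefficient of $m$ drops from $k$ to $k-1/(2k)$, and
for $k=3$ it drops further, to $5/2$. We do not settle Weaver's conjecture in
general.

Our first two theorems use the function minimized in \cite{Z,Liu}, and one
case uses Liu's quaternionic averaging. The new step is to describe the
variations at a minimizer $X$ through the linear relations among the columns
of $X,A_1X,\dots,A_mX$. This gives directions of descent for every $k$ even
when those columns span $\IC^n$.

\section{Results and proofs}

\begin{theorem}\label{three}
Let $\bA\in\cH_n^3$, and let $k$ be a positive integer with $n\ge4k-3$ and
$(n,k)\ne(9,3)$. Then $\Lambda_k(\bA)$ is non-empty.
\end{theorem}

We need two lemmas. The first holds for every $m$. Suppose that
$n\ge k\ge2$, $\bA\in\cH_n^m$ and $\Lambda_k(\bA)=\emptyset$. Write
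$\|\cdot\|$ for the Frobenius norm and $L^\circ=L-(\tr L/k)I_k$ for the
traceless part of $L\in M_k$. The function
$$f(X)=\sum_{j=1}^m\|(X^*A_jX)^\circ\|^2$$
has a positive minimum on the compact set of $n\times k$ matrices with
$X^*X=I_k$. Fix a minimizer $X$. Adding real multiples of $I$ to the $A_j$
does not change $f$, so we assume that $\tr X^*A_jX=0$ for all $j$. Put
$$C_j=X^*A_jX,\qquad B_j=(I-XX^*)A_jX,\qquad S=\sum_jC_j^2 .$$
Then $\tr S=f(X)>0$. Let $U\subseteq\IC^k$ be the range of $S$, which is the
sum of the ranges of the $C_j$, and let $r=\dim U$. Since some $C_j$ is
non-zero and traceless, $r\ge2$. Define
$$R=\Big\{(w_1,\dots,w_m)\in(\IC^k)^m:\ \sum_jB_jw_j=0\Big\},\qquad
R_0=\{(C_1v,\dots,C_mv):\ v\in\IC^k\}.$$
Note that $\dim R_0=r$. Call an $n\times k$ matrix $Y$ {\it admissible} if
$X^*Y=0$ and each $B_j^*Y+Y^*B_j$ is a scalar matrix, and set
$$Q(Y)=\sum_j\tr(C_jY^*A_jY)-\tr(SY^*Y).$$

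\begin{lemma}\label{var}
With this notation, the following hold.
\begin{itemize}
\item[{\rm (a)}] $\sum_jB_jC_j=0$. Thus $R_0\subseteq R$.
\item[{\rm (b)}] $Q(Y)\ge0$ for every admissible $Y$.
\item[{\rm (c)}] If $y\in\IC^n$ satisfies $X^*y=0$ and $B_j^*y=0$ for all
$j$, then $y=0$.
\item[{\rm (d)}] $\dim R=(m+1)k-n$. If $Z_1,\dots,Z_m\in M_k$ satisfy
$\sum_jw_j^*Z_j=0$ for all $(w_1,\dots,w_m)\in R$, then there is $Y$ with
$X^*Y=0$ and $B_j^*Y=Z_j$ for all $j$.
\end{itemize}
\end{lemma}

{\it Proof.} The expansion below is that of \cite[Lemma 5]{Liu}, written for
general $k$. Let $X^*Y=0$ and $X_t=(X+tY)(I+t^2Y^*Y)^{-1/2}$ for real $t$.
Then $X_t^*X_t=I_k$. With $L_j=B_j^*Y+Y^*B_j$ we have
$$X_t^*A_jX_t=C_j+tL_j+t^2\Big(Y^*A_jY-\tfrac12(Y^*YC_j+C_jY^*Y)\Big)+O(t^3).$$
As the $C_j$ are traceless,
$$f(X_t)=f(X)+4t\,\Re\tr\Big(Y^*\sum_jB_jC_j\Big)
+t^2\Big(\sum_j\|L_j^\circ\|^2+2Q(Y)\Big)+O(t^3).$$
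The coefficient of $t$ vanishes for all such $Y$, and the choice
$Y=\sum_jB_jC_j$ gives (a). The coefficient of $t^2$ is non-negative, which
gives (b).

For $y$ as in (c), the matrices $ye_1^*,\dots,ye_k^*$ are admissible, where
$e_1,\dots,e_k$ is the standard basis of $\IC^k$. Hence
$$0\le\sum_lQ(ye_l^*)=\sum_j(\tr C_j)\,y^*A_jy-(\tr S)\|y\|^2=-(\tr S)\|y\|^2,$$
and $y=0$.

The map $(w_1,\dots,w_m)\mapsto\sum_jB_jw_j$ from $(\IC^k)^m$ to $\ker X^*$
has adjoint $y\mapsto(B_1^*y,\dots,B_m^*y)$, which is injective by (c).
So the map is onto, $\dim R=mk-(n-k)$, and the range of the adjoint is
$R^\perp$. Applying the last fact column by column proves (d). \qed

Since $2\le r\le\dim R$, the lemma already yields (\ref{zhang}).

The second lemma removes a degenerate configuration. Let $\bA\in\cH_n^3$, and
let $\cP\subseteq\IC^n$ be a two-dimensional subspace with an orthonormal
basis given by the columns of $W$. Put
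$$\lambda_j=\tfrac12\tr W^*A_jW,\qquad \Gamma_j=W^*A_jW-\lambda_jI_2,\qquad
E=(\cP+A_1\cP+A_2\cP+A_3\cP)^\perp .$$
Call $\cP$ {\it exceptional} for $\bA$ if
\begin{itemize}
\item[(i)] the $\Gamma_j$ are not all zero and
$\sum_j(I-WW^*)A_jW\Gamma_j=0$; and
\item[(ii)] there are a unit vector $x\in E$ and a non-zero $\beta\in\IR^3$
such that $x^*A_jx=\lambda_j$ for $j=1,2,3$ and
$\sum_j\beta_j(A_j-\lambda_jI)x\in E^\perp$.
\end{itemize}
These conditions do not depend on the choice of $W$, and they are unaffected
by adding real multiples of $I$ to the $A_j$.

\begin{lemma}\label{generic}
The triples that have no exceptional subspace are dense in $\cH_n^3$.
\end{lemma}

{\it Proof.} The pairs $(\bA,\cP)$ with $\cP$ exceptional for $\bA$ form a
semialgebraic set $\cal E$. We estimate its real dimension, using the
standard properties of semialgebraic dimension \cite{BCR}. Fix $\cP$ and
write
$$A_j=\begin{pmatrix}F_j&G_j^*\\ G_j&D_j+\tau_jI\end{pmatrix},
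\qquad \tr D_j=0,\quad\tau_j\in\IR,$$
with respect to $\cP\oplus\cP^\perp$. The blocks $F_j$ determine the
$\lambda_j$ and $\Gamma_j$. If the $\Gamma_j$ are not all zero, then one of
them is invertible, being a non-zero traceless matrix in $\cH_2$. The equation
$\sum_jG_j\Gamma_j=0$ in (i) then consists of $4(n-2)$ independent real linear
conditions on the $G_j$.

Now fix also the $F_j$, $G_j$ and $D_j$. They determine the subspace
$E\subseteq\cP^\perp$. Condition (ii) implies that $\lambda-\tau$ is a
critical value of the map
$$x\mapsto(x^*D_1x,\ x^*D_2x,\ x^*D_3x)$$
from the unit sphere of $E$ to $\IR^3$, because $\beta$ is orthogonal to the
range of the derivative at $x$. By Sard's theorem, the semialgebraic set of
all such $\tau$ has dimension at most $2$.

So the fibre of $\cal E$ over $\cP$ has dimension at most $3n^2-4(n-2)-1$.
The Grassmannian of the subspaces $\cP$ has dimension $4(n-2)$. Hence
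$\dim{\cal E}<3n^2$, and the projection of $\cal E$ to $\cH_n^3$ has empty
interior. \qed

{\it Proof of Theorem \ref{three}.} The case $k=1$ is trivial. We may assume
that $n=4k-3$ if $k\ne3$, and $n=10$ if $k=3$. Suppose that some triple has
empty $\Lambda_k$. The minimum of $f$ depends continuously on $\bA$, so such
triples form an open set. By Lemma \ref{generic} we may choose one, $\bA$,
that has no exceptional subspace.

Use the notation of Lemma \ref{var}. We have $\dim R=3$ if $k\ne3$, and
$\dim R=2$ if $k=3$. Since $2\le r\le\min\{k,\dim R\}$, either $r=3$ and
$k\ge4$, or $r=2$. In each case we find an admissible $Y$ with $Q(Y)<0$,
contradicting Lemma \ref{var}(b).

\medskip\noindent
{\bf Case 1: $r=3$ and $k\ge4$.} Here $R=R_0$. Au-Yeung and Poon \cite{AP}
proved that $\Lambda_1$ is convex for three Hermitian matrices of size at
least $3$. Apply this to the restrictions of $C_1,C_2,C_3$ to $U$. They are
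traceless, so averaging over an orthonormal basis of $U$ shows that there is
a unit vector $u\in U$ with
$$u^*C_1u=u^*C_2u=u^*C_3u=0 .$$
The three vectors $C_ju$ lie in the two-dimensional space $U\cap u^\perp$, so
$\sum_j\gamma_jC_ju=0$ for some non-zero $\gamma\in\IC^3$. As $k>r$, there is
a unit vector $\alpha\in U^\perp$. Define the skew-Hermitian matrices
$$Z_j=\gamma_j\,u\alpha^*-\overline{\gamma_j}\,\alpha u^* .$$
Since $C_j\alpha=0$, we have
$\sum_jC_jZ_j=(\sum_j\gamma_jC_ju)\alpha^*=0$. Lemma \ref{var}(d) therefore
gives an admissible $Y$ with $B_j^*Y=Z_j$. By Lemma \ref{var}(c), $Y$
vanishes on $\{u,\alpha\}^\perp$, so $Y=yu^*+y'\alpha^*$ for some vectors
$y,y'$. Also $y\ne0$, because $B_j^*y=-\overline{\gamma_j}\alpha$. Using
$C_j\alpha=S\alpha=0$ and the positive definiteness of $S$ on $U$, we get
$$Q(Y)=\sum_j(u^*C_ju)(y^*A_jy)-(u^*Su)\|y\|^2=-(u^*Su)\|y\|^2<0 .$$

\medskip\noindent
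{\bf Case 2: $r=2$.} Multiplying $X$ on the right by a unitary matrix, we may
assume that $U$ is spanned by $e_1$ and $e_2$. Then $C_j=\Gamma_j\oplus0$ and
$S=S'\oplus0$ with $\Gamma_j,S'\in\cH_2$. We have $R=R_0+\IC w$, where we take
$w=0$ if $\dim R=2$. Write $w_j=(u_j,v_j)\in\IC^2\oplus\IC^{k-2}$.

\medskip\noindent
{\it Claim.} For every $\tau\in\IR^3$ there are skew-Hermitian
$K_1,K_2,K_3\in M_{k-2}$ such that
\begin{equation}\label{claim}
\sum_jv_j^*(\tau_jI+K_j)=0 .
\end{equation}

This is clear if all $v_j$ are zero, so assume that they are not. Equation
(\ref{claim}) says that $\sum_jK_jv_j=\sum_j\tau_jv_j$. It is thus enough to
show that the real linear map $(K_1,K_2,K_3)\mapsto\sum_jK_jv_j$ is onto
$\IC^{k-2}$. If it is not, there is a unit vector $\alpha\in\IC^{k-2}$ with
$\Re\tr(Kv_j\alpha^*)=0$ for all $j$ and all skew-Hermitian $K$. Then each
$v_j\alpha^*$ is Hermitian, so $v_j=\beta_j\alpha$ for some non-zero
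$\beta\in\IR^3$.

Let $W$ consist of the first two columns of $X$, let $\cP$ be its range, and
put $x=X(0,\alpha)$. For this $\cP$ we have $\lambda_j=0$ and
$W^*A_jW=\Gamma_j$. The matrix $(I-WW^*)A_jW$ consists of the first two
columns of $B_j$, so (i) holds by Lemma \ref{var}(a). From
$C_j(0,\alpha)=0$ we obtain
$$x\in E,\qquad x^*A_jx=0,\qquad A_jx=B_j(0,\alpha).$$
Since $w\in R$,
$$\sum_j\beta_jA_jx=-\sum_jB_j(u_j,0)=-\sum_j(A_jW-W\Gamma_j)u_j\in E^\perp .$$
So $\cP$ is exceptional for $\bA$. This contradiction proves the claim.

\medskip
We now adapt the averaging in \cite{Liu}. Let $g_0=I_2$ and $g_l=i\sigma_l$
for $l=1,2,3$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The
real span $\IH$ of $g_0,\dots,g_3$ is the algebra of quaternions. It contains
each $i\Gamma_j$, and
\begin{equation}\label{quat}
q+q^*=(\tr q)I_2\quad(q\in\IH),\qquad
\sum_{l=0}^3g_lLg_l^*=2(\tr L)I_2\quad(L\in M_2).
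\end{equation}
Consider the equations
$$\sum_j(i\Gamma_j)q_j=0,\qquad\sum_ju_j^*q_j=0$$
for $(q_1,q_2,q_3)\in\IH^3$. The first takes values in $\IH$ and the second in
$\IC^2$, so they are $8$ real linear equations in $12$ real unknowns. Fix a
non-zero solution.

For each $l\in\{0,1,2,3\}$, put $\tau_j=\frac12\tr(q_jg_l)$, choose $K_j$ as
in (\ref{claim}), and define
$$Z_j=(q_jg_l)\oplus(\tau_jI+K_j).$$
Then $Z_j+Z_j^*=2\tau_jI_k$, $\sum_jC_jZ_j=0$ and $\sum_jw_j^*Z_j=0$. By Lemma
\ref{var}(d) there is an admissible $Y_l$ with $B_j^*Y_l=Z_j$ for all $j$.
Let $Y'$ consist of the first two columns of $Y_0$. It is non-zero, since some
$q_j$ is non-zero. By Lemma \ref{var}(c), the first two columns of $Y_l$ form
the matrix $Y'g_l$. Only these columns enter $Q(Y_l)$, so (\ref{quat}) gives
\begin{align*}
\sum_{l=0}^3Q(Y_l)
&=\sum_{l=0}^3\Big(\sum_j\tr(g_l\Gamma_jg_l^*\,Y'^*A_jY')
-\tr(g_lS'g_l^*\,Y'^*Y')\Big)\\
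&=-2(\tr S)\|Y'\|^2<0 .
\end{align*}
Hence $Q(Y_l)<0$ for some $l$. \qed

Together with (\ref{lower}), the theorem has the following consequences.

\begin{corollary}
{\rm (a)} $N(3,k)=4k-3$ for $k\ne3$, and $N(3,3)\in\{9,10\}$.

{\rm (b)} $T^\downarrow(n,k)=5$ whenever $4k<n\le5k$ and $(n,k)\ne(9,2)$.

{\rm (c)} If $n\ne9$, then every quantum channel on $M_n$ with two Kraus
operators has an error correcting code of dimension $\lceil n/4\rceil$.
\end{corollary}

{\it Proof.} Part (a) is immediate. An operator system of dimension at most
four is spanned by $I$ and three Hermitian matrices. For (b), apply the
theorem with $k+1$ in place of $k$; five projections of rank at most $k$ with
sum $I$ give the reverse inequality. For (c), apply it to the span of the four
products $E_a^*E_b$. \qed

We turn to arbitrary $m$. Define
$$\delta(m,k)=\begin{cases}
\lfloor\sqrt m\rfloor&\hbox{if } m\le k^2,\\[3pt]
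\lfloor (m+k^2)/(2k)\rfloor&\hbox{if } m>k^2 .
\end{cases}$$
Note that $\delta(m,k)\ge\lfloor\sqrt m\rfloor$ in both cases.

\begin{theorem}\label{general}
Let $\bA\in\cH_n^m$ and $k\ge2$. If $n\ge(m+1)k-\delta(m,k)$, then
$\Lambda_k(\bA)$ is non-empty.
\end{theorem}

{\it Proof.} Write $\delta=\delta(m,k)$. We may assume that
$n=(m+1)k-\delta$. Suppose that $\Lambda_k(\bA)=\emptyset$, and use the
notation of Lemma \ref{var}. Then $\dim R=\delta$ and $r\le\min\{k,\delta\}$.
Let $P$ be the orthogonal projection of $\IC^k$ onto $U$. We look for a
non-zero $t\in\IR^m$ such that
\begin{equation}\label{realt}
\sum_jt_jPw_j=0\qquad\hbox{for all }(w_1,\dots,w_m)\in R .
\end{equation}
On $R_0$ this says that $\sum_jt_jC_j=0$. The $C_j$ are traceless, Hermitian
and supported on $U$, so this amounts to at most $r^2-1$ real linear
conditions. Each of $\delta-r$ further basis vectors of $R$ adds at most $2r$
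real conditions. The total is at most $2r\delta-r^2-1$.

If $m\le k^2$, then $2r\delta-r^2\le\delta^2\le m$. If $m>k^2$, then
$r\le k\le\delta$, so $2r\delta-r^2\le2k\delta-k^2\le m$. In both cases there
are fewer than $m$ conditions, and (\ref{realt}) has a solution $t\ne0$.

By Lemma \ref{var}(d) there is $Y$ with $X^*Y=0$ and $B_j^*Y=t_jP$ for all
$j$. In particular $YP\ne0$. Let $G_1,\dots,G_{r^2}$ be an orthonormal basis
of the real space $\{G\in\cH_k:\ G=PGP\}$. Each $iYG_l$ is admissible, because
$B_j^*(iYG_l)=it_jG_l$ is skew-Hermitian. Since
$\sum_lG_lLG_l=(\tr L)P$ whenever $L=PLP$, we obtain
\begin{align*}
\sum_lQ(iYG_l)&=\sum_j(\tr C_j)\,\tr(PY^*A_jY)-(\tr S)\,\tr(PY^*Y)\\
&=-(\tr S)\|YP\|^2<0 .
\end{align*}
This contradicts Lemma \ref{var}(b). \qed

For $k=3$, the bounds (\ref{lower}) and (\ref{zhang}) place $N(m,3)$ between
$2m+3$ and $3m+2$. A global argument removes about half of this gap. It
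combines the cyclic symmetry used in the topological Tverberg theorem
\cite{BSS} with an index estimate modelled on the Morse-theoretic proof of the
Lefschetz hyperplane theorem \cite[Section 7]{M}.

\begin{theorem}\label{rank3}
Let $\bA\in\cH_n^m$ with $n>5(m+1)/2$. Then $\Lambda_3(\bA)$ is non-empty.
\end{theorem}

{\it Proof.} Put $d=m+1$ and $A_0=I$. Let $\Sigma$ be the unit sphere of
$(\IC^n)^3$. For $X=(x_1,x_2,x_3)$ define
$$h(X)=\sum_{j=0}^m\sum_{a<b}|x_a^*A_jx_b|^2,\qquad
g(X)=\Big(x_a^*A_jx_a-\tfrac13\sum_bx_b^*A_jx_b\Big)_{0\le j\le m,\ 1\le a\le3}.$$
The map $g$ takes values in $V^d$, where $V$ is the plane of vectors in
$\IR^3$ with coordinate sum zero. If $h$ and $g$ vanish at some $X\in\Sigma$,
then the vectors $\sqrt3\,x_a$ are orthonormal and show that
$\Lambda_3(\bA)\ne\emptyset$. Suppose that there is no such point. By
compactness and Sard's theorem, $h|_\Sigma$ has a regular value
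$\varepsilon>0$ such that $g$ has no zero on
$$\Omega=\{X\in\Sigma:\ h(X)\le\varepsilon\}.$$
This set is non-empty, since $h(x,0,0)=0$.

The group of cyclic permutations of $x_1,x_2,x_3$ preserves $\Omega$, and it
acts freely on the unit sphere $S^{2d-1}$ of $V^d$. The map
$g/\|g\|:\Omega\to S^{2d-1}$ is equivariant. Dold's theorem \cite{D} states
that, for a non-trivial finite group, there is no equivariant map from an
$s$-connected space to a free complex of dimension at most $s$. We reach a
contradiction by showing that $\Omega$ is $(2d-1)$-connected.

Let $X$ be a critical point of $h|_\Sigma$ with $h(X)>0$. Let $\cT$ be the
real vector space of all $Y=(y_1,y_2,0)$ such that
$$x_3^*A_jy_1=x_3^*A_jy_2=0,\qquad x_1^*A_jy_2+y_1^*A_jx_2=0\qquad(0\le j\le m).$$
Then $\dim_\IR\cT\ge4n-6d$. For $Y\in\cT$ and real $t$,
$$h(X+tY)=h(X)+2t^2\varphi(Y)+O(t^4),\qquad
\varphi(Y)=\Re\sum_{j=0}^m\overline{x_1^*A_jx_2}\ y_1^*A_jy_2 .$$
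The point $X$ is critical for the function $h(\cdot)/\|\cdot\|^4$, which is
homogeneous of degree zero. Since $h(X)>0$, the last expansion forces $Y$ to
be tangent to $\Sigma$ at $X$. Consequently
$$h\Big(\frac{X+tY}{\|X+tY\|}\Big)
=h(X)+2t^2\big(\varphi(Y)-h(X)\|Y\|^2\big)+O(t^4).$$
The automorphism $(y_1,y_2,0)\mapsto(iy_1,-iy_2,0)$ of $\cT$ changes the sign
of the real quadratic form $\varphi$. So $\varphi\le0$ on a subspace of $\cT$
of dimension at least $2n-3d\ge2d+1$. The Hessian of $h|_\Sigma$ at $X$ is
negative definite on this subspace.

Thus the Hessian has at least $2d+1$ negative eigenvalues at every critical
point outside $\Omega$. By compactness, this property survives a sufficiently
$C^2$-small perturbation of $h$ supported away from $\Omega$. Choose such a
perturbation that remains larger than $\varepsilon$ outside $\Omega$ and has
only non-degenerate critical points there. By Morse theory \cite{M}, $\Sigma$
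is obtained from $\Omega$, up to homotopy, by attaching cells of dimension at
least $2d+1$. Hence $\pi_s(\Omega)\cong\pi_s(\Sigma)$ for $s\le2d-1$. These
are trivial, because $\Sigma$ is a sphere of dimension $6n-1>2d-1$. \qed

Theorems \ref{three}, \ref{general} and \ref{rank3} apply equally to
self-adjoint operators on any Hilbert space of dimension at least $n$, by
compression to an $n$-dimensional subspace.

For $m\ge4$ and $k\ge3$ our bounds still exceed (\ref{lower}), and Weaver's
conjecture remains open. For $m=3$ the only remaining question is whether
every three Hermitian matrices of size $9$ have a common scalar compression of
rank $3$. The proof of Theorem \ref{three} misses this case because $U$ may
then be all of $\IC^3$, so that the vector $\alpha$ of Case 1 is not available.

\end{document}
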